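\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\wh}{\widehat}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vect}{\mathrm{Vec}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
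\newcommand{\iHom}{\underline{\Hom}}

\begin{document}

\title[Module categories and formal groups]{Module categories over tensor categories graded by formal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\C$ be a tensor category over an algebraically closed field, graded by a formal group $G$ (for instance an abstract group or a finite group scheme), with trivial component $\D$. We classify the simple $\C$-module categories which contain a simple $\D$-module category. These include all indecomposable exact module categories. We assume neither semisimplicity nor finiteness of $\D$ or $G$, and the characteristic is arbitrary. When $\D$ is finite, we deduce that every simple $\C$-module category is exact.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field, and let $\C$ be a tensor category over $k$ which is graded by $G$, with trivial component $\D$. Suppose first that $G$ is a finite group and $\C$ is a fusion category in characteristic zero. Meir and Musicantov \cite{MM} showed that the indecomposable $\C$-module categories are then described by tuples $(\N,H,\Phi,v,\beta)$. Here $\N$ is an indecomposable $\D$-module category, $H$ is a subgroup of $G$ fixing it, and $\Phi,v,\beta$ solve three successive obstructions. Galindo \cite{Ga2} obtained a classification independently.

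Mej\'ia Casta\~no and Mombelli \cite{MCM} extended this to exact module categories over finite tensor categories, again for a finite group in characteristic zero. For an infinite abstract group, Galindo \cite{Ga1} proved a Clifford theorem when every component contains an invertible object. For group schemes, Gelaki \cite{Ge} treated categories of sheaves on the group, where $\D=\vect$.

In this paper $\D$ is an arbitrary tensor category, the characteristic is arbitrary, and $G$ is an arbitrary \emph{formal group}, by which we mean that $G$ is given by a cocommutative Hopf algebra $kG$. This covers abstract groups, finite group schemes and Lie algebras. It also covers the grading of the modules over a Hopf algebra by a central Hopf subalgebra, as for the De Concini--Kac quantum groups.

The arguments of \cite{MM,Ga2,MCM} start by writing a $\C$-module category as a direct sum of indecomposable exact $\D$-module categories. No such decomposition exists in our setting, already for the regular module category of $\Rep\Ga$ with $\D=\vect$. We use the following notions instead. A \emph{submodule category} is a full subcategory closed under the action, finite direct sums and subquotients. It need not be closed under extensions. A nonzero module category is \emph{simple} if it has no other nonzero submodule category. Every indecomposable exact module category is simple (Lemma \ref{lem:exact}). A \emph{constituent} of a $\C$-module category is a simple $\D$-submodule category of it. Our first result is a structure theorem.

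\begin{thm}\label{thm:structure}
Let $\M$ be a simple $\C$-module category.
\begin{enumerate}
\item[(a)] If $\M$ is exact, or $\D$ is finite, or $G(k)$ is a torsion group, then $\M$ has a constituent.
\item[(b)] If $\N$ is a constituent of $\M$, then there is a formal subgroup $H\subseteq G$ such that $\N$ is stable under $\C_H$ and $\M\cong\C\boxtimes_{\C_H}\N$.
\end{enumerate}
\end{thm}

To obtain a classification we start from a simple $\D$-module category $\N$. In Section \ref{sec:zero} we show that $G(k)$ acts on the equivalence classes of such categories by $g\cdot\N=\C_g\boxtimes_\D\N$. In Section \ref{sec:lambda} we attach to $\N$ a formal group $\Lambda$, a homomorphism $p:\Lambda\to G$ and a cocycle $\omega\in Z^3(\Lambda,\Gm)$. On points they give an exact sequence
\begin{equation}\label{eq:seq}
1\to\Aut_\D(\N)\to\Lambda(k)\xrightarrow{p}\{g\in G(k): g\cdot\N\cong\N\}\to1 .
\end{equation}
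Given a formal subgroup $H\subseteq G$, we first have to lift it to $\Lambda$ by a homomorphism $s$. The last obstruction is then the class of $s^*\omega$ in $H^3(H,\Gm)$. Accordingly, a \emph{tuple} $(\N,H,s,\beta)$ consists of a simple $\D$-module category $\N$, a formal subgroup $H\subseteq G$, a homomorphism $s:H\to\Lambda$ with $ps=\id_H$, and a cochain $\beta\in C^2(H,\Gm)$ with $d\beta=s^*\omega$. Up to coboundaries, the possible $\beta$, if there are any, form a torsor over $H^2(H,\Gm)$. Our main result is the following.

\begin{thm}\label{thm:main}
Every tuple defines a simple $\C$-module category $\M(\N,H,s,\beta)$ with constituent $\N$. Every simple $\C$-module category with constituent $\N$ is equivalent to one of this form. In particular, every indecomposable exact $\C$-module category is given by a tuple.
\end{thm}

For fusion categories and finite groups, \eqref{eq:seq} restricts over $H$ to the sequence of \cite[Section 8]{MM}, whose splittings are the pairs $(\Phi,v)$. So Theorem \ref{thm:main} contains the main theorem of \cite{MM}. In Section \ref{sec:iso} we determine the repetitions in our list. We write ${}^ua=uau^{-1}$.

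\begin{thm}\label{thm:iso}
Up to equivalence, the constituents of $\M(\N,H,s,\beta)$ are the categories $g\cdot\N$, $g\in G(k)$. Thus the orbit of $\N$ is an invariant, and it suffices to take one $\N$ from each orbit. For fixed $\N$, we have $\M(\N,H,s,\beta)\cong\M(\N,H',s',\beta')$ if and only if there are $u\in\Lambda(k)$ and $\eta\in C^1(H,\Gm)$ such that, with $g=p(u)$, $a=s(x)$ and $b=s(y)$,
\[
H'={}^gH,\qquad s'({}^gx)={}^ua,\qquad
\beta'({}^gx,{}^gy)=\beta(x,y)\,d\eta(x,y)\,
\frac{\omega({}^ua,u,b)}{\omega({}^ua,{}^ub,u)\,\omega(u,a,b)} .
\]
\end{thm}

For pointed fusion categories this is Natale's criterion \cite{Na}. In Section \ref{sec:exact} we finish the proof of Theorem \ref{thm:structure} and decide which tuples give exact module categories.

\begin{thm}\label{thm:exact}
The category $\M=\M(\N,H,s,\beta)$ is exact if and only if $\N$ is exact over $\C_H$. This holds when $\N$ is exact over $\D$, and the converse is true when $H$ is discrete. If $\D$ is finite, then a $\C$-module category is simple if and only if it is indecomposable and exact.
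\end{thm}

For a finite tensor category the last assertion is the theorem of Coulembier, Stroi\'nski and Zorman \cite{CSZ}, which we use for $\D$. Section \ref{sec:examples} contains examples. One of them is an exact module category whose only constituent is not exact, so non-exact $\N$ are needed even if one cares only about exact $\M$. Another is a simple module category over a $\mathbb Z$-graded category with no constituent. So Theorem \ref{thm:structure}(a) is false without its hypotheses, and such module categories are not given by any tuple.

\begin{rem*}
The idea of encoding $\M$ by a twisted group algebra of invertible bimodules comes from \cite[Section 8]{MM} and \cite{Ga2,MCM}. We use module functors in place of bimodules, since a simple module category need not be a category of modules over an algebra. The passage from the homogeneous components of this algebra to the whole algebra is in the spirit of Block's theorem on differentiably simple rings \cite{Bl}.
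\end{rem*}

\section{Preliminaries}\label{sec:prelim}

Tensor categories are as in \cite{EGNO}: locally finite, rigid, with $\End(\one)=k$. Module categories are locally finite, with action exact in each variable. All functors are $k$-linear. We write $\wh\A=\Ind(\A)$, and $\ell(V)$ for the length of $V$.

If $X\neq0$, then $X^*\otimes X\to\one$ is onto, so $X\otimes-$ is exact and faithful on any module category. It therefore reflects isomorphisms, exactness and finiteness of length. By rigidity, an adjoint of a module functor is a module functor, and the unit and counit are morphisms of module functors.

\subsection{Formal groups and gradings}
Put $K=kG$. Formal subgroups and homomorphisms are Hopf subalgebras and Hopf algebra maps. The group of grouplike elements is $G(k)$, with unit $e$, and $G$ is \emph{discrete} if they span $K$. The coalgebra $K$ is pointed, and is the direct sum of its irreducible components, one for each $g\in G(k)$. We use two consequences of \cite[Lemma 5.2.10]{Mo}. A linear form on a pointed coalgebra is convolution invertible if it vanishes on no grouplike element. A pointed bialgebra is a Hopf algebra if its grouplike elements form a group.

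The group $C^n(G,\Gm)$ consists of the normalized convolution invertible forms on $K^{\otimes n}$, with the usual differential \cite{Sw}. We write identities between cochains as for ordinary groups, omitting Sweedler indices, and denote the antipode by $x\mapsto x^{-1}$.

Let $V$ be an object of a $k$-linear abelian category with exact direct limits, and let $\delta:V\to V\otimes K$ be a coaction. Since the product and the antipode of $K$ are coalgebra maps, commuting coactions can be multiplied and inverted like elements of a group. For a subcoalgebra $C\subseteq K$ put $V_C=\ker(V\to V\otimes K/C)$, and write $V_g=V_{kg}$ and $V_H=V_{kH}$. Then $V$ is the union of the $V_C$ with $C$ finite dimensional.

If $C\ne0$ is finite dimensional, the commutative algebra $C^*$ has a one-dimensional ideal $k\lambda$, on which it acts by some $g\in G(k)$. Then $C'=\ker\lambda$ is a subcoalgebra, and the action of $\lambda$ gives an embedding
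\begin{equation}\label{eq:step}
V_C/V_{C'}\hookrightarrow V_g .
\end{equation}
In particular, if $V\neq0$ then some $V_g\neq0$.

A \emph{$G$-grading} of $\C$ is a natural coaction $\delta_X:X\to X\otimes K$, trivial on $\one$, with $\delta_{X\otimes Y}=\delta_X\delta_Y$. For discrete $G$ this is the usual notion. Let $\C_C$ consist of the objects with $X=X_C$. Objects of $\C_g$ are called \emph{homogeneous} of degree $g$. Simple objects are homogeneous by Schur's lemma. Since $\delta_{X^*}$ is the transpose of $\delta_X^{-1}$, each $\C_H$ is a tensor subcategory. We put $\D=\C_e$ and assume that $\C_g\neq0$ for all $g\in G(k)$.

Graded module categories are defined in the same way. In them $X\otimes V_g=(X\otimes V)_{hg}$ for $X\in\C_h$. Many statements about degree $g$ thus reduce to degree $e$ by tensoring with a nonzero object of $\C_{g^{-1}}$. We call this \emph{translation}.

\subsection{Exact functors}
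Let $\A,\A'$ be locally finite categories.

\begin{lem}\label{lem:length}
Let $F:\A\to\wh{\A'}$ be left or right exact, with $F(S)\in\A'$ for all simple $S$. Then $\ell(F(V))\le\sum_S\ell(F(S))$, where $S$ runs over the composition factors of $V$. Call $V$ \emph{good} if equality holds. The good objects are closed under finite direct sums and subquotients, and $F$ is exact on them.
\end{lem}
\begin{proof}
For an exact sequence $0\to V'\to V\to V''\to0$ we have $\ell(F(V))\le\ell(F(V'))+\ell(F(V''))$, with equality exactly when $F$ preserves its exactness. All assertions follow.
\end{proof}

\begin{lem}\label{lem:fiber}
There is an exact functor $\phi:\A\to\vect$ with $\dim\phi(V)=\ell(V)$. Two exact functors $\A\to\vect$, or two biexact functors $\A\times\A'\to\vect$, are isomorphic if they have the same dimensions on simple objects.
\end{lem}
\begin{proof}
Exact functors are those of the form $\Hom(-,I)^*$ with $I\in\wh\A$ injective with finite socle multiplicities. These multiplicities are arbitrary and determine $I$. Biexact functors correspond to exact functors on $\A\boxtimes\A'$ \cite[Section 1.11]{EGNO}.
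\end{proof}

\subsection{Exact module categories}
For $M\in\M$, let $\iHom(M,-):\wh\M\to\wh\C$ be the right adjoint of $-\otimes M$. It is a module functor which commutes with direct limits, and $\iHom(X\otimes M,V)=\iHom(M,V)\otimes X^*$. We call $\M$ \emph{exact} if $\iHom(M,-)$ is exact for every $M$. This agrees with the definitions in \cite{EO,Ge}. Part (b) of the next lemma is essentially contained in those papers.

\begin{lem}\label{lem:exact}
\begin{enumerate}
\item[(a)] If $\iHom(S,-)$ is exact for all simple $S$, then $\M$ is exact.
\item[(b)] An indecomposable exact module category is simple.
\item[(c)] Every nonzero module category over a finite tensor category $\D$ contains a simple exact submodule category.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The functor $\iHom(-,I)$ is exact for injective $I$. So the derived functors of $\iHom(M,-)$ have long exact sequences in $M$, and we induct on $\ell(M)$.

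(b) Let $S,S'$ be simple, with $S'$ a subquotient of some $X\otimes S$. By exactness $\iHom(S',S')$ is a subquotient of $X\otimes\iHom(S',S)$. Hence $\iHom(S',S)\neq0$, and $S$ is a quotient of some $Y\otimes S'$. So this relation between $S$ and $S'$ is an equivalence relation.

Let $0\to S'\to V\to S\to0$ be an extension of inequivalent simple objects. By exactness there is a nonzero map $Y\otimes S\to V$. Its image does not contain $S'$, so the extension splits. Thus $\M$ decomposes according to the classes, and there is only one class. It follows that $\iHom(S,V)\neq0$ for all $V\neq0$. By exactness, $\iHom(S,-)$ kills the cokernel of the counit $\iHom(S,V)\otimes S\to V$. So every $V$ is a quotient of some $X\otimes S$, and $\M$ is simple.

(c) Let $Q$ be a projective generator of $\D$ and let $M\ne0$. The submodule category generated by $M$ consists of the subquotients of finite sums of copies of $Q\otimes M$. It is a finite abelian category, hence the category of modules over an algebra $B\in\D$ \cite[Section 7.10]{EGNO}. For a maximal ideal $I\subset B$, the $B/I$-modules form an indecomposable submodule category. By \cite{CSZ}, the category of modules over a simple algebra in a finite tensor category is exact. Now apply (b).
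\end{proof}

\subsection{Induction}
Let $\D\subseteq\C$ be a tensor subcategory and $\N$ a $\D$-module category. We use the relative tensor product $\wh\C\boxtimes_\D\wh\N$ of presentable categories, and the following facts \cite[Sections 3 and 4]{BBJ}.

First, we have \emph{Frobenius reciprocity}. For a presentable $\wh\C$-module category $\Y$, restriction is an equivalence from cocontinuous $\C$-module functors $\wh\C\boxtimes_\D\wh\N\to\Y$ to cocontinuous $\D$-module functors $\wh\N\to\Y$.

Second, $\wh\C\boxtimes_\D\wh\N$ is the category of modules in $\Ind(\C\boxtimes\N)$ over the canonical algebra $E\in\Ind(\D^{rev}\boxtimes\D)$, and the image of a pair $(X,N)$ is the free module on $X\boxtimes N$. Here $E$ is the internal endomorphism algebra of $\one$ in the bimodule category $\D$. This is monadicity for relative tensor products, applied to $\wh\D\boxtimes_{\D^{rev}\boxtimes\D}\Ind(\C\boxtimes\N)$.

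We write $\C\boxtimes_\D\N$ for the subcategory of objects of finite length.

\section{Constituents over the trivial component. The zeroth obstruction}\label{sec:zero}

We begin with the existence of constituents.

\begin{proof}[Proof of Theorem \ref{thm:structure}(a)]
For finite $\D$ use Lemma \ref{lem:exact}(c). In the other cases, let $S,S'$ be simple objects with $S'$ a subquotient of $Y\otimes S$, where $Y\in\D$. It is enough to show that $S$ is a subquotient of $Y'\otimes S'$ for some $Y'\in\D$. Then every simple object generates a simple $\D$-submodule category.

Suppose $\M$ is exact, and put $W=\iHom(S',S)$. Then $\one\subseteq\iHom(S',S')$ is a subquotient of $Y\otimes W$. So the summand of $W$ belonging to the irreducible component of $e$ in $K$ is nonzero, and $W_e\neq0$ by \eqref{eq:step}. This gives a nonzero map $Y'\otimes S'\to S$ with $Y'\in\D$.

Suppose $G(k)$ is torsion. As $\M$ is simple, $S$ is a subquotient of $X\otimes S'$ for some $X$, which we may take simple, say of degree $g$. Then $S$ is a subquotient of $X\otimes Y\otimes S$. If $g^n=e$, we can take $Y'=(X\otimes Y)^{\otimes(n-1)}\otimes X$.
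\end{proof}

From now on we fix a simple $\D$-module category $\N$ and put $\PP=\C\boxtimes_\D\N$.

\begin{prop}\label{prop:P}
The category $\PP$ is a simple $G$-graded $\C$-module category, and $\wh\PP=\wh\C\boxtimes_\D\wh\N$. We have $\PP_e=\N$ and $\wh\PP_H=\wh\C_H\boxtimes_\D\wh\N$. Every object of $\PP$ is a quotient of a finite sum of objects $X\otimes N$ with $X\in\C$, $N\in\N$. Every $\PP_g$ is a simple $\D$-module category.
\end{prop}
\begin{proof}
The $E$-modules form a Grothendieck category with a biexact action of $\C$. The coaction of $K$ on the first factor of $\Ind(\C\boxtimes\N)$ commutes with the action of $E$, because $\D$ has degree $e$. So it grades the $E$-modules. The part belonging to a subcoalgebra $C$ consists of the $E$-modules in $\Ind(\C_C\boxtimes\N)$. This identifies the $H$-part, and the $e$-part is $\wh\D\boxtimes_\D\wh\N=\wh\N$.

The free modules $X\otimes N$ generate the category. For simple $X$ we have $X^*\otimes X\otimes N\in\N$, so $X\otimes N$ has finite length. The same then holds for all $X$. Simple objects are therefore homogeneous, and by translation their endomorphism algebras are finite dimensional. So $\PP$ is locally finite, with the stated ind-completion.

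A nonzero $\C$-submodule category of $\PP$ contains a simple object, and so meets $\N$ by translation. It then contains $\N$ and all the generators. Finally, let $P,Q\in\PP_g$ and $X\in\C_{g^{-1}}$ be nonzero. Then $X\otimes Q$ is a subquotient of $Y\otimes X\otimes P$ for some $Y\in\D$. So $Q$ is a subquotient of $(X^*\otimes Y\otimes X)\otimes P$, and $\PP_g$ is simple.
\end{proof}

\begin{lem}\label{lem:extend}
Let $F:\PP\to\wh\M$ be a left or right exact $\C$-module functor. If its restriction to $\N$ is exact with values in $\M$, then $F$ is exact with values in $\M$.
\end{lem}
\begin{proof}
By translation $F$ is exact on each $\PP_g$, with values in $\M$. So homogeneous objects are good in the sense of Lemma \ref{lem:length}. If $X$ has composition factors $X_i$, then $F(X\otimes N)=X\otimes F(N)$ has a filtration with quotients $F(X_i\otimes N)$. Hence $X\otimes N$ is good, and so is every object of $\PP$.
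\end{proof}

An \emph{embedding} $\iota:\N\to\M$ is a $\D$-module equivalence onto a constituent of $\M$. By Frobenius reciprocity it extends to a cocontinuous $\C$-module functor $\Pi:\wh\PP\to\wh\M$. By Lemma \ref{lem:extend}, $\Pi$ is exact and maps $\PP$ to $\M$. Its right adjoint $R$ therefore commutes with direct limits. The functor $R_g(M)=R(M)_g$ is right adjoint to the restriction of $\Pi$ to $\wh\PP_g$.

\begin{prop}\label{prop:Ng}
\begin{enumerate}
\item[(a)] The functor $\Pi$ is an equivalence from $\PP_g$ onto a constituent $\N_g$ of $\M$. In particular it preserves simplicity and length.
\item[(b)] For $0\neq X\in\C_{h^{-1}}$ we have $\N_{hg}=\{M\in\M:X\otimes M\in\N_g\}$. Hence $H_0=\{g:\N_g=\N_e\}$ is a subgroup of $G(k)$, and $\N_{hg}=\N_h$ if and only if $g\in H_0$.
\item[(c)] If $\M$ is simple, then every object of $\M$ is a subquotient of some $\Pi(P)$, every simple object is of the form $\Pi(S)$, and every constituent is one of the $\N_g$.
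\end{enumerate}
\end{prop}
\begin{proof}
Choose $0\neq X\in\C_{g^{-1}}$ and put $\N_g=\{M:X\otimes M\in\iota(\N)\}$. This subcategory is closed under sums and subquotients, and contains $\Pi(\PP_g)$. For $P\in\PP_g$ and $M\in\N_g$, consider the unit $P\to R_g\Pi(P)$ and the counit $\Pi R_g(M)\to M$. Tensoring with $X$ turns them into the unit and counit in degree $e$ at $X\otimes P$ and $X\otimes M$. These are invertible because $\iota$ is fully faithful. This proves (a).

It also shows that $\N_g=\Pi(\PP_g)$ does not depend on $X$, which gives the formula in (b). Thus $G(k)$ acts on the set of subcategories $\N_g$, and $H_0$ is a stabilizer.

The subquotients of the objects $\Pi(P)$ form a nonzero $\C$-submodule category. This gives the first two claims of (c). The third follows because distinct constituents have no nonzero object in common.
\end{proof}

Put $g\cdot\N=\PP_g=\C_g\boxtimes_\D\N$. Applying Proposition \ref{prop:Ng} to the embedding $\PP_g\subseteq\PP$ gives $h\cdot(g\cdot\N)\cong(hg)\cdot\N$. So this is an action of $G(k)$. The zeroth obstruction is that $H_0$ has to fix the class of $\N$.

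\begin{lem}\label{lem:auto}
The $\C$-module autoequivalences of $\PP$ are exactly the extensions of the $\D$-module equivalences $\N\to\PP_g$, $g\in G(k)$.
\end{lem}
\begin{proof}
The constituents of $\PP$ are the $\PP_g$, so an autoequivalence maps $\N$ onto one of them. Conversely, let $U$ be the extension of an equivalence $\N\to\PP_g$. By Proposition \ref{prop:Ng} it restricts to an equivalence $\PP_{g^{-1}}\to\N$. Let $U'$ be the extension of the inverse of this equivalence. Then $U\circ U'\cong\id$ by Frobenius reciprocity. The same argument gives $U'$ a right inverse. So $U'$ and $U$ are equivalences.
\end{proof}

\section{The formal group $\Lambda$. The remaining obstructions}\label{sec:lambda}

Let $\F$ be the abelian category of $\C$-module functors $\PP\to\wh\PP$. Kernels, cokernels and direct limits in $\F$ are computed objectwise. We extend such functors to $\wh\PP$ by direct limits, and put $F\otimes F'=F'\circ F$.

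The object $F(P)$ carries the commuting coactions $F(\delta_P)$ and $\delta_{F(P)}$. Define
\[
\delta_F=F(\delta_P)^{-1}\,\delta_{F(P)} .
\]
This is natural in $P$ and in $F$. It is a morphism of module functors, since $\delta_X$ cancels when $P$ is replaced by $X\otimes P$. The definition also gives $\delta_{F\otimes F'}=\delta_F\delta_{F'}$, and
\begin{equation}\label{eq:deg}
F_g(P)=F(P)_{hg}\qquad\text{for }P\in\PP_h .
\end{equation}

\begin{lem}\label{lem:schur}
\begin{enumerate}
\item[(a)] If $U\in\F$ is an autoequivalence and $F\subseteq U$ is a left exact module subfunctor, then $F=0$ or $F=U$.
\item[(b)] A morphism in $\F$ from a right exact functor to a left exact functor is zero if it vanishes on one nonzero object.
\end{enumerate}
\end{lem}
\begin{proof}
(a) For $P'\subseteq P$, left exactness gives $F(P')=F(P)\cap U(P')$. So the objects with $F(P)=U(P)$ are closed under subobjects. They are also closed under quotients, sums and the action. If $F\neq0$, then $F(S)\neq0$ for some simple $S$, and so $F(S)=U(S)$. As $\PP$ is simple, $F=U$.

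(b) The objects on which the morphism vanishes form a submodule category.
\end{proof}

By (a), applied to the kernel and then to the image, a nonzero morphism between autoequivalences is invertible. By (b), $\End(U)=k$. Let $\X\subseteq\F$ consist of the functors having a finite filtration whose quotients are autoequivalences. We use Ringel's observation \cite[1.2]{Ri}: the objects filtered by a family of pairwise orthogonal objects with division endomorphism rings form an exact abelian subcategory, whose simple objects are the given ones. So $\X$ is a locally finite category whose simple objects are the autoequivalences.

Every $F\in\X$ is exact, and $\ell(F(P))=\ell(F)\ell(P)$. Hence $\X$ is closed under $\otimes$, and $\otimes$ is biexact on it. By Lemma \ref{lem:schur}(b), a morphism from $F\in\X$ to a directed union of objects $F_i\in\X$ lands in any $F_i$ in which it lands on one nonzero object. Thus $\wh\X$ is a full subcategory of $\F$, and $\delta_F$ is a morphism in $\wh\X$ for $F\in\wh\X$.

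By Lemma \ref{lem:fiber} there are an exact functor $f:\X\to\vect$ with $\dim f(F)=\ell(F)$ and a natural isomorphism $f(F)\otimes f(F')\cong f(F\otimes F')$. After composing with automorphisms of $f$, we may assume that this isomorphism is the identity when $F$ or $F'$ is the unit object. We fix these choices.

By reconstruction \cite[Section 1.10]{EGNO}, $f$ identifies $\X$ with the finite dimensional comodules over a pointed coalgebra $T$. Its grouplike elements are the classes of autoequivalences. The tensor product is induced by a unital multiplication $T\otimes T\to T$ which is a coalgebra map. The associativity isomorphism $F\otimes(F'\otimes F'')\to(F\otimes F')\otimes F''$ is the action of a normalized invertible form $\omega$ on $T^{\otimes3}$, and
\begin{equation}\label{eq:assoc}
(a_1b_1)c_1\,\omega(a_2,b_2,c_2)=\omega(a_1,b_1,c_1)\,a_2(b_2c_2).
\end{equation}
The natural coaction $\delta_F$ is induced by a coalgebra map $p:T\to K$. It is unital and multiplicative because $\delta_{F\otimes F'}=\delta_F\delta_{F'}$.

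\begin{prop}\label{prop:Lambda}
The sum $k\Lambda$ of all cocommutative subcoalgebras of $T$ is a cocommutative Hopf algebra. The restrictions of $p$ and $\omega$ to it are a homomorphism $\Lambda\to G$ and a $3$-cocycle, and the sequence \eqref{eq:seq} is exact.
\end{prop}
\begin{proof}
The image of $k\Lambda\otimes k\Lambda$ under the multiplication is cocommutative, so it lies in $k\Lambda$. On $k\Lambda$ we can cancel $\omega$ in \eqref{eq:assoc}. Thus $k\Lambda$ is a pointed bialgebra. Its grouplike elements form a group, so it is a Hopf algebra. The pentagon axiom is the cocycle identity. The last claim is Lemma \ref{lem:auto}.
\end{proof}

Let $H\subseteq G$ be a formal subgroup, $s:H\to\Lambda$ a homomorphism with $ps=\id_H$, and $\beta\in C^2(H,\Gm)$. Let $A=A(H,s,\beta)\in\wh\X$ be the $T$-comodule $kH$ with coaction and multiplication
\begin{equation}\label{eq:A}
x\mapsto x_1\otimes s(x_2),\qquad x\otimes y\mapsto\beta(x_1,y_1)\,x_2y_2 .
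\end{equation}
The multiplication is colinear. It is associative in $\wh\X$ exactly when
\[
\beta(y,z)\,\beta(x,yz)=\omega(s(x),s(y),s(z))\,\beta(x,y)\,\beta(xy,z),
\]
that is, when $d\beta=s^*\omega$. So a tuple gives an exact cocontinuous monad $A$ on $\wh\PP$, compatible with the action of $\C$.

As a $K$-comodule, $f(A)$ is $kH$. Hence $A_e=\id$, the functor $A_h$ is an autoequivalence for $h\in H(k)$, and $A_h=0$ for all other $h$. The products $A_h\otimes A_{h'}\to A_{hh'}$ are isomorphisms for $h,h'\in H(k)$.

\section{The classification}\label{sec:main}

Define $\M(\N,H,s,\beta)$ to be the category of $A$-modules of finite length in $\wh\PP$. Theorem \ref{thm:main} follows from the next two propositions, together with Lemma \ref{lem:exact}(b) and Theorem \ref{thm:structure}(a).

\begin{prop}\label{prop:construct}
The category $\M=\M(\N,H,s,\beta)$ is a simple $\C$-module category, and $\wh\M$ is the category of all $A$-modules. The free module functor $\Pi$ restricts to an embedding $\N\to\M$.
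\end{prop}
\begin{proof}
The $A$-modules form a Grothendieck category, and $\Pi$ is exact. Let $S\in\PP_g$ be simple, and let $W\subseteq A(S)$ be a nonzero submodule. Some $W_{gh}$ is nonzero. By \eqref{eq:deg} it lies in $A_h(S)$. So $h\in H(k)$, and $W_{gh}=A_h(S)$ because the latter is simple. Acting by $A_{h^{-1}}$, we see that $W$ contains $A_e(S)=S$. Hence $W=A(S)$.

Thus $\Pi$ preserves simplicity and length. Free modules generate, so every module is a union of modules of finite length, and the simple modules are the $\Pi(S)$. For $P,Q\in\PP_g$ we have
\[
\Hom_A(\Pi(P),\Pi(Q))=\Hom(P,A(Q)_g)=\Hom(P,Q).
\]
So $\M$ is locally finite, and $\Pi$ is fully faithful on $\N$.

A simple subobject of $\Pi(N)$ is isomorphic to $\Pi(S)$ for a composition factor $S$ of $N$, and so comes from a subobject of $N$. By induction on the length, $\Pi(\N)$ is closed under subquotients.

Finally, the preimage under $\Pi$ of a nonzero submodule category of $\M$ is a nonzero submodule category of $\PP$, hence all of $\PP$. Every object of $\M$ is a quotient of some $\Pi(P)$, so $\M$ is simple.
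\end{proof}

\begin{prop}\label{prop:converse}
Let $\M$ be a simple $\C$-module category with an embedding $\iota:\N\to\M$. Then the monad $B=R\circ\Pi$ is isomorphic to $A(H,s,\beta)$ for some tuple, and $R$ induces an equivalence $\M\cong\M(\N,H,s,\beta)$.
\end{prop}
\begin{proof}
The functor $B$ and its subfunctors $B_C$ are left exact objects of $\F$.

\emph{Step 1: the homogeneous components of $B$.} By \eqref{eq:deg} we have $B_g(P)=R_{hg}\Pi(P)$ for $P\in\PP_h$. If $g\notin H_0$, then $\N_{hg}$ and $\N_h$ are distinct constituents, so there are no nonzero maps between their objects. Hence $B_g$ vanishes on simple objects, and $B_g=0$.

If $g\in H_0$, then $B_g$ restricts to the equivalence $R_g\circ\iota:\N\to\PP_g$. It is exact by Lemma \ref{lem:extend}, so it is the extension of this equivalence. By Lemma \ref{lem:auto} it is an autoequivalence. For $g,g'\in H_0$ and $N\in\N$, the product $B_g\otimes B_{g'}\to B_{gg'}$ at $N$ is obtained by applying $R_{gg'}$ to the counit $\Pi R_g\Pi(N)\to\Pi(N)$. This counit is invertible, so the product is nonzero. Similarly the unit $\id\to B_e$ is nonzero, hence invertible.

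\emph{Step 2: $B$ lies in $\wh\X$.} We show that $B_C\in\X$ for finite dimensional $C$, by induction on $\dim C$. Take $C'\subset C$ and $g$ as in \eqref{eq:step}. By induction $B_{C'}\in\X$, so $B_{C'}$ is exact. By the snake lemma, the quotient of a left exact functor by an exact subfunctor is left exact. So $B_C/B_{C'}$ is a left exact module subfunctor of $B_g$. By Step 1 and Lemma \ref{lem:schur}(a), it is zero or an autoequivalence. Hence $B_C\in\X$.

\emph{Step 3: $B$ is a twisted group algebra.} By Step 1, the socle of the $K$-comodule $f(B)$ is $\bigoplus_{g\in H_0}kg$. As $K$ is an injective comodule, we can identify $f(B)$ with a subcomodule $C\subseteq K$, so that the unit of $B$ corresponds to $e$. Since $K$ is cocommutative, $C$ is a subcoalgebra. Its set of grouplike elements is $H_0$.

The coaction $\rho$ of $T$ on $C$ commutes with that of $K$, because $\delta_B$ is a morphism in $\wh\X$. Therefore $\rho(x)=x_1\otimes s(x_2)$, where $s=(\varepsilon\otimes\id)\rho$. Since $\rho$ is a coaction, $s$ is a coalgebra map. Since $\rho$ induces the coaction of $K$, we have $ps=\id_C$. The image of $s$ is cocommutative, so it lies in $k\Lambda$. Also $s(e)=1$, because $B_e\cong\id$.

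Let $\mu:C\otimes C\to C$ be the product of $B$, and put $\beta=\varepsilon\mu$. As $\mu$ is $K$-colinear, $\mu(x\otimes y)=\beta(x_1,y_1)x_2y_2$. By Step 1, $\beta$ is nonzero on pairs of grouplike elements, so it is invertible. Then
\[
xy=\beta^{-1}(x_1,y_1)\,\mu(x_2\otimes y_2)\in C .
\]
So $C$ is a subbialgebra whose grouplike elements form a group, that is, $C=kH$ for a formal subgroup $H$. As $\mu$ is $T$-colinear, $\beta(x_1,y_1)s(x_2y_2)=\beta(x_1,y_1)s(x_2)s(y_2)$, and so $s$ is multiplicative. The unit and associativity axioms of $B$ say that $\beta$ is normalized and $d\beta=s^*\omega$. Thus $B\cong A(H,s,\beta)$.

\emph{Step 4: monadicity.} Let $\tilde R$ be the comparison functor from $\wh\M$ to $B$-modules. It is left exact, and $\tilde R\circ\Pi$ is the free module functor. By Propositions \ref{prop:Ng} and \ref{prop:construct}, $\tilde R$ sends simple objects to simple objects, and
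\[
\ell(\tilde R\Pi(P))=\ell(P)=\ell(\Pi(P)).
\]
So every $\Pi(P)$ is good for $\tilde R$. By Lemma \ref{lem:length} and Proposition \ref{prop:Ng}(c), $\tilde R$ is exact on $\M$ and preserves length. Since it commutes with direct limits, $R$ is exact and faithful on $\wh\M$. By Beck's theorem, the module functor $\tilde R$ is an equivalence.
\end{proof}

\section{The equivalence condition}\label{sec:iso}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
The claims about constituents follow from Proposition \ref{prop:Ng} and Theorem \ref{thm:main}. Fix $\N$, and let $A$ and $A'$ be the algebras of two tuples.

We first show that the two module categories are equivalent if and only if $A'\cong U\otimes A\otimes U^{-1}$ for an autoequivalence $U$ of $\PP$. If so, $U$ carries $A'$-modules to $A$-modules, and this is an equivalence. Conversely, an equivalence gives one category $\M$ with two embeddings $\iota,\iota'$, whose monads are $A$ and $A'$. By Proposition \ref{prop:Ng}, the image of $\iota'$ is some $\N_g$. So $\iota'$ is the composition of $\Pi$ with an equivalence $\N\to\PP_g$. By Lemma \ref{lem:auto} the latter extends to an autoequivalence $U$, and $\Pi'\cong\Pi\circ U$ by Frobenius reciprocity. The monad of $\Pi\circ U$ is $U\otimes A\otimes U^{-1}$.

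Next we compute $A''=U\otimes A\otimes U^{-1}$. Let $u\in\Lambda(k)$ be the class of $U$ and let $g=p(u)$. The canonical isomorphism $\sigma:A''\otimes U\to U\otimes A$ identifies $f(A'')$ with the comodule \eqref{eq:A} for the subgroup ${}^gH$ and the lift ${}^gx\mapsto{}^us(x)$, in such a way that $\sigma({}^gx\otimes u)=u\otimes x$. The product of $A''$, followed by $\sigma$, equals the composition
\[
(A''A'')U\to A''(A''U)\xrightarrow{\sigma}A''(UA)\to(A''U)A\xrightarrow{\sigma}(UA)A\to U(AA)\to UA,
\]
where tensor signs are omitted. The three associativity maps contribute $\omega({}^ua,{}^ub,u)^{-1}$, $\omega({}^ua,u,b)$ and $\omega(u,a,b)^{-1}$, and the last map contributes $\beta(x,y)$. So $A''$ is the algebra of the tuple displayed in the theorem, with $\eta=1$.

It remains to compare the algebras of two tuples. A $K$-colinear isomorphism $kH\to kH'$ exists only if $H=H'$, and it is then of the form $x\mapsto\eta(x_1)x_2$ with $\eta$ invertible. It is $T$-colinear exactly when $s=s'$. It is an algebra map exactly when $\eta$ is normalized and $\beta=\beta'\,d\eta$.
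\end{proof}

\section{Induction and exactness}\label{sec:exact}

Let $\M=\M(\N,H,s,\beta)$. We identify $\N$ with its image in $\M$.

\begin{lem}\label{lem:support}
An $A$-module lies in $\wh\N$ if and only if its underlying object lies in $\wh\PP_H$.
\end{lem}
\begin{proof}
Clearly $A(N)\in\wh\PP_H$ for $N\in\N$. For the converse it is enough to treat a free module $\Pi(P)$ with $P\in\PP_H$. Its largest subobject in $\N$ is $\Pi(A(P)_e)$. As $\Pi$ preserves length, we only need to show that $\ell(A(P)_e)\ge\ell(P)$.

Take $\phi:\PP\to\vect$ as in Lemma \ref{lem:fiber}. By the same lemma there is a natural isomorphism $\phi(F(P))\cong\phi(P)\otimes f(F)$ on $\PP\times\X$, and it extends to $\wh\X$. By naturality and the definition of $\delta_A$, the $K$-comodule $\phi(A(P))$ is the tensor product of $\phi(P)$ and $kH$. The coefficients of $\phi(P)$ lie in $kH$. So $v\mapsto v_0\otimes v_1^{-1}$ embeds $\phi(P)$ into the coinvariants of this tensor product, which are $\phi(A(P)_e)$.
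\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}(b)]
By Proposition \ref{prop:converse} we may take $\M$ as above. By Lemma \ref{lem:support}, $\wh\N$ is the category of $A$-modules in $\wh\PP_H$. In particular it is stable under $\C_H$.

Let $\Y$ be a presentable $\wh\C$-module category. All functors in this paragraph are cocontinuous. Every $A$-module is a canonical coequalizer of free modules. So a $\C$-module functor $\wh\M\to\Y$ is the same as a $\C$-module functor $\Psi:\wh\PP\to\Y$ with an associative unital action $\Psi\circ A\to\Psi$. In the same way, a $\C_H$-module functor $\wh\N\to\Y$ is a $\C_H$-module functor $\wh\PP_H\to\Y$ with such an action. Restriction is an equivalence from $\C$-module functors on $\wh\PP$ to $\C_H$-module functors on $\wh\PP_H$, because both are equivalent to $\D$-module functors on $\wh\N$. It commutes with composition with $A$. Hence restriction is an equivalence from $\C$-module functors on $\wh\M$ to $\C_H$-module functors on $\wh\N$. This is the universal property of $\wh\C\boxtimes_{\C_H}\wh\N$.
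\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Every simple object of $\M$ is moved into $\N$ by a nonzero object of $\C$. By Lemma \ref{lem:exact}(a), $\M$ is therefore exact if $\iHom(N,-)$ is exact on $\wh\M$ for all $N\in\N$.

Suppose that $\N$ is exact over $\C'$, where $\C'$ is $\C_H$ or $\D$. Then $-\otimes N:\wh{\C'}\to\wh\N$ has a cocontinuous right adjoint, which is a module functor. The $2$-functor $\wh\C\boxtimes_{\C'}-$ preserves this adjunction. So $\iHom(N,-)$ is cocontinuous, hence exact, on $\wh\C\boxtimes_{\C'}\wh\N$. For $\C'=\C_H$ this category is $\wh\M$. For $\C'=\D$ it is $\wh\PP$, and we compose with the exact forgetful functor $\wh\M\to\wh\PP$. In both cases $\M$ is exact.

Conversely, suppose that $\M$ is exact, and let $N,N'\in\N$. A morphism $X\to\iHom(N,N')$ is the same as a morphism $X\otimes N\to A(N')$ in $\wh\PP$. An element of $K^*$ vanishing on $kH$ acts on $A(N')$ by zero. By naturality it acts by zero on $\iHom(N,N')$, which therefore lies in $\wh\C_H$. So the internal Hom of $\N$ over $\C_H$ is the restriction of that of $\M$, and it is exact. If $H$ is discrete, the internal Hom over $\D$ is its degree $e$ direct summand, and is exact too.

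Finally let $\D$ be finite. By Lemma \ref{lem:exact}(c), a simple $\C$-module category has an exact constituent. It is therefore exact by Theorem \ref{thm:main} and the above, and it is clearly indecomposable. The converse is Lemma \ref{lem:exact}(b).
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Twisted sheaves on a formal group}
Let $\C$ be the category of finite dimensional $kG$-comodules, with associativity given by $\omega\in Z^3(G,\Gm)$. Then $\D=\N=\vect$, both $\PP$ and $\X$ are $\C$, and $\Lambda=G$. So the indecomposable exact module categories correspond to pairs $(H,\beta)$ with $d\beta=\omega|_H$, modulo the relation of Theorem \ref{thm:iso}. For finite groups and finite group schemes this recovers results of \cite{O,Na,Ge}.

For $kG=U(\g)$ in characteristic zero and $\omega=1$, we get the pairs consisting of a Lie subalgebra $\mathfrak h\subseteq\g$ and a class in $H^2(H,\Gm)=H^2(\mathfrak h,k)$, see \cite{Sw}. The subalgebra need not be algebraic. Different pairs give inequivalent categories, since $G(k)$ is trivial.

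\subsection{Hopf algebras with a large center}
Let $\mathbb U$ be a Hopf algebra with bijective antipode which is a finitely generated module over a central Hopf subalgebra $Z$. The action of $Z$ grades the category $\C$ of finite dimensional $\mathbb U$-modules, with $kG$ the finite dual of $Z$. All $\C_g$ are nonzero by Nakayama's lemma. The trivial component is the category of modules over the finite dimensional Hopf algebra $\mathbb U/Z^+\mathbb U$.

So the simple $\C$-module categories are exact, and are classified by the tuples in which $\N$ is an indecomposable exact module category over $\D$. This applies to $U(\g)$ for a finite dimensional restricted Lie algebra $\g$, with quotient $u(\g)$. It also applies to the De Concini--Kac quantum groups at odd roots of unity \cite{DKP}, with quotient the small quantum group.

\subsection{An exact module category with a non-exact constituent}
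Let $k$ have characteristic zero. Grade $\C=\Rep(SL_2\times\Ga)$ by the action of the central subgroup $\Ga$, so that $kG=\mathcal O(\Ga)$ and $\D=\Rep SL_2$. Let $\C$ act on $\M=\Rep\Ga$ through the embedding
\[
t\mapsto\left(\begin{pmatrix}1&t\\0&1\end{pmatrix},t\right).
\]
The internal Hom is given by induction along this embedding. As a vector space $\iHom(M,V)\cong\mathcal O(SL_2)\otimes V\otimes M^*$, so $\M$ is exact.

Every Jordan block is the restriction of a representation of $SL_2$. So $\M$ is simple over $\D$, and is its own unique constituent. It is not exact over $\D$, since it is not semisimple while $\D$ is.

\subsection{A simple module category with no constituent}
Let $k$ have characteristic zero, and let $\g=\bigoplus_{i\in\mathbb Z}\g_i$ with $\g_i=\mathfrak{sl}_2$. Let $\D$ be the category of finite dimensional $\g$-modules. On each of them almost all $\g_i$ act by zero. The shift of indices acts on $\D$, and the $\mathbb Z$-graded tensor category $\C=\D\rtimes\mathbb Z$ acts on the category of all $\g$-modules.

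Let $L_n$ be the simple module whose highest weight is $-1$ on $\g_i$ for $i\le n$, and $0$ for $i>n$. For $Y\in\D$ and suitable $a\le n\le b$ we have $Y\otimes L_n=L_a\otimes Z$, where $Z$ lies in the integral category $\mathcal O$ of $\bigoplus_{a<i\le b}\g_i$. So $Y\otimes L_n$ has finite length, with composition factors of the form
\[
L_a\otimes\bigotimes_{a<i\le b}L(\lambda_i),\qquad\lambda_i\in\mathbb Z .
\]
The subquotients of finite sums of the modules $Y\otimes L_n$ thus form a $\C$-module category $\M$.

For every integer $\lambda$, the trivial $\mathfrak{sl}_2$-module is a subquotient of $V\otimes L(\lambda)$ for some finite dimensional $V$. Indeed, for $\lambda\geq0$ take $V=L(\lambda)$. For $\lambda<0$ the module $L(\lambda)$ is a Verma module, and $L(-\lambda)\otimes L(\lambda)$ has the Verma module of weight $0$ as a subquotient. Hence every nonzero $\D$-submodule category of $\M$ contains some $L_a$, and then also $L_{a-1}$.

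The shift permutes the $L_n$ transitively, so $\M$ is simple over $\C$. On the other hand, $\g_a$ acts locally finitely on every object of the $\D$-submodule category generated by $L_{a-1}$, but not on $L_a$. So no $\D$-submodule category of $\M$ is simple.

\end{document}
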